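\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{ques}{Question}
\newtheorem{theoalph}{Theorem}
\renewcommand{\thetheoalph}{\Alph{theoalph}}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}

\newcommand{\partn}[1]{{\smallskip \noindent \textbf{#1.}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\oD}{\overline{D}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The John condition and quasi-expansion]{The John condition characterizes quasi-expansion for dissipative H\'enon maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a dissipative complex H\'enon map is quasi-expanding if and only if the slices of its escaping set by unstable manifolds satisfy a uniform John condition.
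This is a two-dimensional version of the theorem of Carleson, Jones and Yoccoz on semi-hyperbolic polynomials.

The John condition holds for quasi-hyperbolic maps of any Jacobian, which answers a question of Bedford.
In the unstably connected case it follows that all external rays land.
\end{abstract}
\subjclass[2020]{Primary: 37F80; Secondary: 37F15, 37D25, 30C20}
\keywords{H\'enon map, quasi-expansion, John domain, Green function, external ray}

\maketitle

\section{Introduction}
Carleson, Jones and Yoccoz proved that a complex polynomial is semi-hyperbolic precisely when its basin of infinity is a John domain~\cite{CJY94}.
For complex H\'enon maps, the counterpart of semi-hyperbolicity is ``quasi-expansion'', a notion due to Bedford and Smillie~\cite{BS02}.
The counterpart of the basin of infinity is the family of slices of the escaping set by unstable manifolds.
These slices are known to satisfy a John condition when the map is uniformly hyperbolic, see~\cite{BS99} for connected Julia sets and~\cite{DL23} for disconnected ones.
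Bedford asked whether this remains true for quasi-hyperbolic maps~\cite[\S6, Question~23]{XH24}.

We answer this question affirmatively, and for dissipative maps we prove the converse.

We first fix the terminology.
A \emph{H\'enon map}~$f$ is a finite composition of automorphisms of~$\C^2$ of the form $(z, w) \mapsto (P(z) - \alpha w, z)$, where $\alpha \neq 0$ and~$P$ is a polynomial of degree at least two.
We write~$d$ for the degree of~$f$ and~$b$ for its constant Jacobian, and we call~$f$ \emph{dissipative} if $|b| < 1$.
Let~$K^+$ (resp.~$K^-$) be the set of points with bounded forward (resp. backward) orbit, and put
$$ J^\pm := \partial K^\pm, \quad K := K^+ \cap K^-, \quad G^\pm := \lim_{n \to +\infty} d^{-n} \log^+ |f^{\pm n}|. $$
The closure of the set of periodic saddles is denoted by~$J^*$.

For each saddle~$p$ there is a biholomorphism $\psi_p : \C \to W^u(p)$ with $\psi_p(0) = p$.
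We put $u_p := G^+ \circ \psi_p$ and normalize~$\psi_p$ by $\max_{|\zeta| \le 1} u_p(\zeta) = 1$.
The map~$f$ is \emph{quasi-expanding} if the maps~$\psi_p$ form a normal family, and \emph{quasi-hyperbolic} if both~$f$ and~$f^{-1}$ are quasi-expanding.

The \emph{unstable slices} of~$f$ are the open sets
$$ U_p := \{ u_p > 0 \} = \psi_p^{-1}(\C^2 \setminus K^+), $$
and its \emph{stable slices} are the unstable slices of~$f^{-1}$.
Given $c \in (0, 1]$, an open set $U \subsetneq \C$ is \emph{$c$-John} if each of its points is the initial point of a path $\gamma : [0, +\infty) \to U$, parametrized by arc length, such that
$$ \dist(\gamma(t), \partial U) \ge ct \quad \text{for all } t \ge 0. $$
We call~$\gamma$ a \emph{John path}.
This is the usual John condition with center at infinity, and it is invariant under affine maps.
The unstable slices are \emph{uniformly John} if they are all $c$-John for one constant~$c$.

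\begin{theoalph}\label{t:John}
Let~$f$ be a H\'enon map that is either quasi-hyperbolic, or quasi-expanding with $|b| \le 1$.
Then the unstable slices of~$f$ are uniformly John.
\end{theoalph}
No connectivity assumption is made.
The conclusion extends to the unstable leaves through all points of~$J^*$, see Remark~\ref{r:limits}.

\begin{theoalph}\label{t:characterization}
A dissipative H\'enon map is quasi-expanding if and only if its unstable slices are uniformly John.
A H\'enon map with $|b| \neq 1$ is quasi-hyperbolic if and only if its stable and its unstable slices are uniformly John.
\end{theoalph}

Both implications meet the same obstacle.
A sequence of unstable disks of escaping points might converge to a non-constant disk inside~$J^+ \cap J^-$.
In one variable the open mapping theorem forbids this.
Our substitute is that almost every point of a measure of saddle type is a local peak point of~$K$ (Lemma~\ref{l:peak}).

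\subsection{External rays}
\label{ss:rays}
Suppose that~$f$ is \emph{unstably connected}, that is, that some~$U_p$ has a simply connected component.
For dissipative maps this is equivalent to the connectedness of~$J^+ \cap J^-$.
By~\cite{BS98}, the set $J^- \setminus K^+$ then carries an invariant lamination.
Each leaf is conformally a half-plane $\{ \Re s > 0 \}$ on which $G^+ = \Re s$, and the components of the sets $W^u(p) \setminus K^+$ are leaves.
The horizontal half-lines in the leaves are the \emph{external rays}.
The point~$R_y(t)$ of the ray through~$y$ at which $G^+ = t$ depends continuously on~$(y, t)$.

The next result extends the landing theorem of~\cite{BS99} beyond uniform hyperbolicity.
\begin{theoalph}\label{t:rays}
Let~$f$ be an unstably connected map as in Theorem~\ref{t:John}.
Then there are $C, \alpha > 0$ such that for each $y \in J^- \setminus K^+$ and $t \in (0, 1]$ the arc $R_y((0, t])$ has length at most~$C t^\alpha$.
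The landing map $y \mapsto \lim_{t \to 0} R_y(t)$ is continuous, commutes with~$f$, and maps $J^- \setminus K^+$ onto~$J^*$.
Moreover, the John paths in Theorem~\ref{t:John} can be taken along external rays.
\end{theoalph}

In the proof that the John condition implies quasi-expansion, dissipation serves only to exclude measures with a zero Lyapunov exponent.
We do not know how to exclude them in the conservative case.
\begin{ques}
Let~$f$ be a H\'enon map with $|b| = 1$ whose unstable slices are uniformly John.
Is~$f$ quasi-expanding?
\end{ques}

\subsection{Notes and references}
For rational maps, Rivera-Letelier~\cite{Riv10} characterized semi-hyperbolicity by the doubling property of the maximal entropy measure, and the topological Collet-Eckmann condition by a power lower bound for this measure.
He also obtained semi-hyperbolicity from the John condition by passing through the latter condition.
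We use this technique in~\S\ref{s:converse}, with the growth of~$u_p$ in place of the measure of balls: the John condition gives a power lower bound, this bound gives a positive density of good times, and from these we deduce doubling.

Limits of the maps~$\psi_p$ that are constant, or on which~$G^+$ vanishes near the origin, were identified as the obstruction to quasi-expansion in~\cite[Theorem~2.10]{BS02}.
Lemma~\ref{l:circle} below is a variant of~\cite[Lemma~2.8]{BS02}.
Disks in $J^+ \cap J^-$ are also the main difficulty in~\cite{GP17}, which treats quasi-hyperbolic maps with small Jacobian, and in~\cite{Duj18}, which treats maps that are hyperbolic on~$J^*$.
The idea in Proposition~\ref{p:saddle type} of studying a disk of~$K^+$ transverse to a strong stable manifold is Dujardin's~\cite{Duj20}.
The chain construction in the proof of Theorem~\ref{t:John} and the Carleson estimate in Lemma~\ref{l:good radius} are classical devices of potential theory.

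\section{Preliminaries}
We write $D(a, r)$ and $\oD(a, r)$ for the open and closed disks in~$\C$.
All measures are invariant probability measures.
The Lyapunov exponents of an ergodic measure are denoted by $\chi^- \le \chi^+$, so that $\chi^- + \chi^+ = \log |b|$.
The measure is of \emph{saddle type} if $\chi^- < 0 < \chi^+$.

\subsection{Green functions and saddles}
The map~$f^{-1}$ is linearly conjugate to a H\'enon map, so every statement has a version for~$f^{-1}$.
For the following properties see~\cite{BS91a,BS91b,FM89}, and for part~3 see~\cite[\S9]{BLS93}, \cite[Lemma~5.1]{DL15} and~\cite[\S2]{Duj20}.
\begin{fact}\label{f:basic}
Let~$f$ be a H\'enon map and let~$p$ be a saddle.
\begin{enumerate}
\item[1.]
The function~$G^\pm$ is continuous and plurisubharmonic, is pluriharmonic outside~$J^\pm$, vanishes exactly on~$K^\pm$, and satisfies $G^\pm \circ f = d^{\pm 1} G^\pm$.
The function $\max \{ G^+, G^- \}$ is proper.
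\item[2.]
The closures of~$W^s(p)$ and~$W^u(p)$ are~$J^+$ and~$J^-$.
\item[3.]
A holomorphic disk on which~$G^+$ (resp.~$G^-$) is not harmonic meets~$W^s(p)$ (resp.~$W^u(p)$) transversally.
\item[4.]
If $|b| < 1$, then~$K^-$ has empty interior.
If $|b| = 1$, then~$K^+$ and~$K^-$ have the same interior.
\end{enumerate}
\end{fact}
By part~1 the sets $X_t := K^- \cap \{ G^+ \le t \}$ are compact.
By part~3, each point of~$\partial U_p$ is a limit of parameters of transverse homoclinic points.
These points are limits of saddles, so
\begin{equation}\label{e:boundary}
\psi_p(\partial U_p) \subset J^*.
\end{equation}
For each saddle~$p$ there is $\lambda_p \neq 0$ such that $f(\psi_p(\zeta)) = \psi_{f(p)}(\lambda_p \zeta)$.
Hence $u_{f(p)}(\lambda_p \zeta) = d \, u_p(\zeta)$, and $0 \in \partial U_p$.
For $\zeta \in \C$ we put $\delta_p(\zeta) := \dist(\zeta, \partial U_p)$.

\subsection{Holomorphic disks in~$K^-$}
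For a holomorphic map~$g$ from a neighborhood of $\oD(a, r)$ to~$K^-$, put
$$ M_g(a, r) := \max_{\oD(a, r)} G^+ \circ g. $$
We abbreviate $M_{\psi_p}$ to~$M_p$.
Note that $M_{f^n \circ g} = d^n M_g$.
If~$a$ is in the boundary of $\{ G^+ \circ g > 0 \}$, then $M_g(a, \cdot)$ is continuous and, by the maximum principle, strictly increasing.

\begin{lemm}\label{l:decay}
For each $\eta > 0$ there is $\theta \in (0, 1/2)$ such that for all $g, a, r$ as above with $g(a) \in K$ we have $M_g(a, \theta r) \le \eta M_g(a, r)$.
\end{lemm}
\begin{proof}
We may assume $M_g(a, r) > 0$ and, composing~$g$ with a positive or negative iterate of~$f$, that $1/d < M_g(a, r) \le 1$.
Then~$g$ maps $\oD(a, r)$ into~$X_1$, so $|g - g(a)| \le \theta \diam X_1$ on $\oD(a, \theta r)$ by the Schwarz lemma.
Since~$G^+$ is uniformly continuous on~$X_1$, for small~$\theta$ we get $M_g(a, \theta r) \le \eta / d$.
\end{proof}

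\begin{lemm}\label{l:circle}
For each $\kappa > 1$ and $s > 0$ there is $\varepsilon > 0$ with the following property.
Suppose that
$$ g(a) \in K, \quad M_g(a, r) \le 1, \quad M_g(a, r/\kappa) \ge s. $$
Then every connected set $\Gamma \subset \C$ that contains~$a$ and is not contained in~$D(a, r)$ satisfies $\diam g(\Gamma \cap D(a, r)) \ge \varepsilon$.
\end{lemm}
\begin{proof}
Take $a = 0$ and $r = 1$.
The holomorphic maps $g : D(0, 1) \to X_1$ with $g(0) \in K$ and $M_g(0, 1/\kappa) \ge s$ form a compact family without constant members.
Each member omits the value~$g(0)$ on some circle centered at~$0$.
By compactness there is $\varepsilon > 0$ such that each member satisfies $|g - g(0)| \ge \varepsilon$ on some such circle.
The set~$\Gamma$ meets this circle.
\end{proof}

\subsection{Quasi-expansion and doubling}
The first assertion of the next lemma is essentially~\cite[Theorem~1.2]{BS02}.
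\begin{lemm}\label{l:doubling}
The map~$f$ is quasi-expanding if and only if the ratios $M_p(0, 2r) / M_p(0, r)$ are bounded independently of~$p$ and~$r$.
In this case there is $C_0 > 1$ such that for each saddle~$p$, each $a \in \partial U_p$ and each $r > 0$,
\begin{equation}\label{e:doubling}
M_p(a, 2r) \le C_0 M_p(a, r).
\end{equation}
\end{lemm}
\begin{proof}
If the ratios are at most~$C$, then each~$\psi_p$ maps $D(0, 2^k)$ into~$X_{C^k}$, so~$f$ is quasi-expanding.
Conversely, let~$f$ be quasi-expanding, so that $C := d \sup_p M_p(0, 2)$ is finite.
Replacing~$p$ by an iterate and rescaling~$r$, we may assume $1/d < M_p(0, r) \le 1$.
Then $r \le 1$ and the ratio is at most~$C$.

By continuity it suffices to prove~\eqref{e:doubling} when~$\psi_p(a)$ is a transverse homoclinic point.
This point lies in a horseshoe, in which it is a limit of saddles~$q_n$.
By the stable manifold theorem, $\psi_p(D(a, 21r))$ is a $C^1$ limit of disks in~$W^u(q_n)$ through~$q_n$.
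So there are univalent maps $h_n : D(a, 21r) \to \C$ and points $a_n \to a$ such that $h_n(a_n) = 0$ and $\psi_{q_n} \circ h_n \to \psi_p$.
Put $r_n := r |h_n'(a_n)|$.
For large~$n$, Koebe's theorem on $D(a_n, 20r)$ gives
$$ h_n(\oD(a_n, 2r)) \subset D(0, 4 r_n) \quad \text{and} \quad h_n(\oD(a_n, r)) \supset \oD(0, r_n / 2). $$
In the limit we obtain~\eqref{e:doubling} with $C_0 = C^3$.
\end{proof}

\begin{fact}[{\cite[Theorem~6.2]{BS02}}]\label{f:exponent}
If~$f$ is quasi-expanding, then every ergodic measure on~$J^*$ has $\chi^+ > 0$.
\end{fact}
Thus, for a map as in Theorem~\ref{t:John}, every ergodic measure on~$J^*$ is of saddle type.

\section{Peak points}
In this section~$f$ is an arbitrary H\'enon map.
Given $\eta > 0$, an \emph{$\eta$-peak} at a point $x \in \C^2$ is a pair $(Q, \varphi)$, where~$Q$ is an open neighborhood of~$x$ of diameter less than~$\eta$ and~$\varphi$ is a pluriharmonic function on~$\C^2$, such that
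$$ \varphi(x) > 1 - \eta, \qquad \varphi < 1 + \eta \text{ on } K \cap \overline{Q}, \qquad \varphi < \eta \text{ on } K \cap \partial Q. $$
The set~$\cP_\eta$ of points admitting an $\eta$-peak is open.

\begin{lemm}\label{l:peak}
If~$\nu$ is an ergodic measure of saddle type on~$K$, then $\nu(\cP_\eta) = 1$ for every $\eta > 0$.
\end{lemm}
\begin{proof}
\

\partn{1}
We use Lyapunov charts, see~\cite{KM95} and~\cite[\S2]{BLS93}.
Let~$\B$ be the closed unit bidisk, with coordinates~$(z, w)$.
For~$x$ in an invariant set of full measure there is a $1$-Lipschitz complex affine isomorphism~$\Phi_x$ of~$\C^2$, depending measurably on~$x$, with $\Phi_x(0) = x$ and with the following property.
Put $F_{x, j} := \Phi_{f^j(x)}^{-1} \circ f^j \circ \Phi_x$.
Then on~$\B$ the maps $F_{x, \pm 1}$ are $C^1$ close to uniformly hyperbolic diagonal maps, and~$F_{x, 1}$ expands~$z$ and contracts~$w$.
The graph transform gives $\tau \in (0, 1)$ such that the following hold for $v \in \B$.
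\begin{enumerate}
\item[(a)]
If $|z(v)| = 1$, then $F_{x, 1}(v) \notin \B$.
If $|w(v)| = 1$, then $F_{x, -1}(v) \notin \B$.
\item[(b)]
If $F_{x, j}(v) \in \B$ for $|j| \le n$, then $|v| \le 2 \tau^n$.
\item[(c)]
There is a $1$-Lipschitz holomorphic graph $w = g_x(z)$, $|z| \le 1$, through~$0$ and depending measurably on~$x$, whose image by~$\Phi_x$ is contained in~$K^-$ and is tangent at~$x$ to the expanding direction.
If $F_{x, j}(v) \in \B$ for $0 \le j \le n$, then~$F_{x, n}(v)$ is within~$2\tau^n$ of the graph of~$g_{f^n(x)}$.
\end{enumerate}
Property~(c) has a symmetric version for~$f^{-1}$, with graphs $z = g_x^s(w)$.
By Lusin's theorem and Poincar\'e recurrence, for almost every~$x$ the triple $(\Phi_{f^j(x)}, g_{f^j(x)}, g^s_{f^j(x)})$ converges to $(\Phi_x, g_x, g^s_x)$ along a sequence $j \to +\infty$ and along a sequence $j \to -\infty$.
Fix such a point~$x$.

\partn{2}
Let~$E$ be the zero set in~$\oD(0, 1)$ of the subharmonic function $z \mapsto G^+(\Phi_x(z, g_x(z)))$.
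It contains~$0$, and by the maximum principle $\C \setminus E$ is connected.
If~$0$ were interior to~$E$, then~$K$ would contain a disk through~$x$ tangent to the expanding direction.
Cauchy's estimate would then bound the derivatives of the iterates in that direction, contradicting $\chi^+ > 0$.
So $0 \in \partial E$.
By the Walsh-Lebesgue theorem~\cite[Chapter~II]{Gam69}, every real continuous function on~$\partial E$ is a uniform limit of harmonic polynomials.
Hence there is a harmonic polynomial~$h$ such that
$$ h(0) > 1 - \eta/2, \qquad h < 1 + \eta/2 \text{ on } E, \qquad h < \eta/2 \text{ on } E \cap \{ |z| = 1 \}. $$

Let~$n$ be a term of the first sequence in part~1, and let~$S^+$ be the set of~$v$ such that $F_{x, j}(v) \in \B$ for $0 \le j \le n$.
As $n \to +\infty$, property~(c) and the invariance of the compact set~$K$ show that the values of $z \circ F_{x, n}$ on $S^+ \cap \Phi_x^{-1}(K)$ accumulate only on~$E$.
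So for large~$n$ the pluriharmonic function $\varphi^+ := h \circ z \circ F_{x, n}$ is less than $1 + \eta/2$ on $S^+ \cap \Phi_x^{-1}(K)$, and less than~$\eta/2$ at those points of this set where $|z \circ F_{x, n}| = 1$.
Also $\varphi^+(0) > 1 - \eta/2$.
The same construction for~$f^{-1}$ gives an arbitrarily large~$m$, a set~$S^-$ and a function~$\varphi^-$ with the same properties, where $w \circ F_{x, -m}$ replaces $z \circ F_{x, n}$.

\partn{3}
Let~$Q'$ be the set of~$v$ such that~$F_{x, j}(v)$ is interior to~$\B$ for $-m \le j \le n$.
It is an open neighborhood of~$0$ whose closure lies in $S^+ \cap S^-$.
By~(b), its diameter is less than~$\eta$ when~$m$ and~$n$ are large.
By~(a), at each point of~$\partial Q'$ we have $|z \circ F_{x, n}| = 1$ or $|w \circ F_{x, -m}| = 1$.
Therefore $Q := \Phi_x(Q')$ and $\varphi := (\varphi^+ + \varphi^- - 1) \circ \Phi_x^{-1}$ form an $\eta$-peak at~$x$.
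\end{proof}

\section{Quasi-expanding maps}
\label{s:direct}
Here we prove Theorem~\ref{t:John}.
Throughout the section~$f$ satisfies its hypotheses, and~$C_0$ is the constant in~\eqref{e:doubling}.

Let~$\cW$ be the union of the unstable manifolds of all saddles.
These manifolds are pairwise disjoint, so we may define $H : \cW \to [0, +\infty)$ by
$$ H(\psi_p(\zeta)) := M_p(\zeta, 2 \delta_p(\zeta)). $$
We have $H \circ f = d H$.
If~$a$ is a point of~$\partial U_p$ nearest to~$\zeta$, then
\begin{equation}\label{e:nearest}
M_p(a, \delta_p(\zeta)) \le H(\psi_p(\zeta)).
\end{equation}
The main step is the following estimate, which we deduce from two lemmas.
\begin{prop}\label{p:key}
There is $C_1 \ge 1$ such that $H \le C_1 G^+$ on $\cW \setminus K^+$.
\end{prop}

\begin{lemm}\label{l:near}
The following properties hold.
\begin{enumerate}
\item[1.]
The distance from $y \in \cW$ to~$J^*$ tends to~$0$ uniformly as $H(y) \to 0$.
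\item[2.]
There are $H_0 > 0$ and an open neighborhood~$N$ of~$J^*$ such that $H \le H_0$ on $\cW \cap N$.
\end{enumerate}
\end{lemm}
\begin{proof}
For $a \in \partial U_p$, define $\rho(a) > 0$ by $M_p(a, \rho(a)) = 1$.

\partn{1}
Suppose that $y = \psi_p(\zeta)$ satisfies $H(y) < C_0^{-k}$, and let~$a$ be a point of~$\partial U_p$ nearest to~$\zeta$.
By~\eqref{e:doubling} and~\eqref{e:nearest} we have $|\zeta - a| < 2^{-k} \rho(a)$.
The Schwarz lemma gives $|y - \psi_p(a)| \le 2^{-k} \diam X_1$, and $\psi_p(a) \in J^*$ by~\eqref{e:boundary}.

\partn{2}
Let~$Z$ be the set of points of~$J^*$ near which~$H$ is unbounded.
It is compact and invariant, and we must show that it is empty.
Otherwise it carries an ergodic measure, which is of saddle type.
Let~$\varepsilon$ be given by Lemma~\ref{l:circle} for $\kappa = 2$ and $s = 1/C_0$, and fix $\eta < \min \{ \varepsilon, 1/2 \}$.
By Lemma~\ref{l:peak} there is an $\eta$-peak~$(Q, \varphi)$ at some $x \in Z$.
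Since $\varphi < \eta$ on the zero set of~$G^+$ in the compact set $K^- \cap \partial Q$, there is $A > 0$ such that
$$ \varphi - A G^+ < \eta \quad \text{on } K^- \cap \partial Q. $$
Choose $y = \psi_p(\zeta) \in Q$ with $H(y) > C_0^2$, so close to~$x$ that $\varphi(y) - A G^+(y) > 1 - \eta$.
Since $H(y) > 0$ we have $\zeta \notin \partial U_p$.
Let~$V$ be the component of $\psi_p^{-1}(Q) \setminus \partial U_p$ containing~$\zeta$.

The function $\varphi \circ \psi_p - A u_p$ is bounded and harmonic on~$V$.
If~$\partial V$ were disjoint from~$\partial U_p$, then this function would be less than~$\eta$ on~$\partial V$.
As~$\psi_p$ is unbounded, the complement of~$V$ has interior points, so the maximum principle applies even if~$V$ is unbounded.
It would give $\varphi(y) - A G^+(y) \le \eta$, which is false.
So there is $a \in \partial V \cap \partial U_p$.

If we had $|\zeta - a| < \rho(a)$, then $H(y) \le M_p(a, 3 \rho(a)) \le C_0^2$.
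Hence the connected set $V \cup \{ a \}$ is not contained in $D(a, \rho(a))$.
By Lemma~\ref{l:circle} its image by~$\psi_p$ has diameter at least~$\varepsilon$.
This is impossible, because the image lies in~$\overline{Q}$.
\end{proof}

\begin{lemm}\label{l:trap}
If~$f$ is quasi-expanding and $|b| \le 1$, then every non-empty compact invariant subset of~$J^+$ meets~$J^*$.
\end{lemm}
\begin{proof}
Suppose that such a set~$Y$ is disjoint from~$J^*$.
Let $\varepsilon \in (0, \dist(Y, J^*))$ be such that~$N$ contains the closed $\varepsilon$-neighborhood of~$J^*$.
Fix a saddle~$p$ and a sequence $y_k \in W^s(p)$ converging to a point of~$Y$.
Let~$t_k \ge 0$ be the first time at which the orbit of~$y_k$ is within~$\varepsilon$ of~$J^*$.
Then $t_k \to +\infty$, so $G^-(f^{t_k}(y_k)) \to 0$.
Passing to a subsequence, $f^{t_k}(y_k)$ converges to a point $y \in J^+ \cap K^- \cap N$, and
$$ \dist(f^{-j}(y), J^*) \ge \varepsilon \quad \text{for all } j \ge 1. $$
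By part~4 of Fact~\ref{f:basic} we have $y \in J^-$, so~$y$ is a limit of points $y' \in \cW \cap N$.
These satisfy $H(f^{-j}(y')) \le d^{-j} H_0$.
By part~1 of Lemma~\ref{l:near}, it follows that $\dist(f^{-j}(y), J^*) \to 0$ as $j \to +\infty$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:key}]
Suppose that there are $y_n \in \cW \setminus K^+$ with $G^+(y_n) / H(y_n) \to 0$.
This ratio is invariant under~$f$, so we may assume $H_0 < H(y_n) \le d H_0$.
Then $G^+(y_n) \to 0$, and a subsequence of~$(y_n)$ converges to a point $y \in J^+ \cap J^-$.
For each $j \ge 0$ we have $H(f^j(y_n)) > H_0$, so $f^j(y_n) \notin N$ and hence $f^j(y) \notin N$.
The $\omega$-limit set of~$y$ is thus a compact invariant subset of $J^+ \cap J^-$ disjoint from~$J^*$.
This contradicts Lemma~\ref{l:trap}, applied to~$f$ if $|b| \le 1$ and to~$f^{-1}$ if $|b| > 1$.
\end{proof}

Put $\beta := \log_2 C_0$ and $C_2 := C_0 C_1$.
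Combining Proposition~\ref{p:key} with~\eqref{e:doubling} and~\eqref{e:nearest}, for all $\zeta \in U_p$ and $\zeta' \in \C$ we obtain
\begin{equation}\label{e:growth}
u_p(\zeta') \le C_2 \left( 1 + \frac{|\zeta' - \zeta|}{\delta_p(\zeta)} \right)^\beta u_p(\zeta).
\end{equation}

\begin{lemm}\label{l:chain}
For each $L > 1$ there is $C > 0$ with the following property.
Let $\zeta_0, \ldots, \zeta_l \in U_p$, put $\delta_i := \delta_p(\zeta_i)$, and suppose that for each $i < l$,
$$ |\zeta_{i + 1} - \zeta_i| \le L \delta_i, \quad \delta_{i + 1} \ge \delta_i / L, \quad u_p(\zeta_{i + 1}) \ge (1 + 1/L) u_p(\zeta_i). $$
Then $\delta_0 + \cdots + \delta_l \le C \delta_l$.
\end{lemm}
\begin{proof}
Put $S_i := \delta_i + \cdots + \delta_l$.
Since $|\zeta_l - \zeta_i| \le L S_i$, inequality~\eqref{e:growth} gives
$$ (1 + 1/L)^{l - i} \le C_2 \left( (1 + L) S_i / \delta_i \right)^\beta. $$
So $\delta_i \le A \tau^{l - i} S_i$, where $A > 0$ and $\tau \in (0, 1)$ do not depend on~$p$ or on the chain.
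Fix $m \ge 1$ with $A \tau^m \le 1/2$.
For $i \le l - m$ we get $S_i \le S_{i + 1} / (1 - A \tau^{l - i})$, and for $i > l - m$ we have $S_i \le m L^m \delta_l$.
The lemma holds with $C = m L^m \prod_{j \ge m} (1 - A \tau^j)^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:John}]
Let~$\theta$ be given by Lemma~\ref{l:decay} for $\eta = 1/(2C_1)$.
Let $\zeta \in U_p$, put $\delta := \delta_p(\zeta)$, and let~$a$ be a point of~$\partial U_p$ nearest to~$\zeta$.
By~\eqref{e:nearest} and Proposition~\ref{p:key} we have $u_p \le u_p(\zeta)/2$ on $\oD(a, \theta \delta)$.
This disk contains a proportion at least $\theta / (2\pi)$ of the circle with center~$\zeta$ and radius $(1 - \theta/2) \delta$.
By the mean value property, there is a point~$\zeta'$ of this circle such that
$$ u_p(\zeta') \ge \left( 1 + \frac{\theta}{4 \pi} \right) u_p(\zeta). $$
On the segment $[\zeta, \zeta']$ we have $\delta_p \ge \theta \delta / 2$.

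Repeating this step gives a sequence $\zeta_0 = \zeta, \zeta_1, \ldots$ to which Lemma~\ref{l:chain} applies with $L = 4\pi / \theta$.
The polygonal path through these points has infinite length, because $u_p(\zeta_l) \to +\infty$.
At each point of $[\zeta_l, \zeta_{l + 1}]$ the length already traversed is at most~$C \delta_l$, while the distance to~$\partial U_p$ is at least $\theta \delta_l / 2$.
So~$U_p$ is $c$-John with $c = \theta / (2C)$.
\end{proof}

\begin{rema}\label{r:limits}
Let~$\psi$ be a locally uniform limit of a sequence~$(\psi_{p_n})$, and put $u := G^+ \circ \psi$.
Then $\{ u > 0 \}$ is $c$-John for the same~$c$.
Indeed, if $u(\zeta) > 0$, then a subsequence of the John paths from~$\zeta$ in~$U_{p_n}$ converges to a $1$-Lipschitz path~$\gamma$.
Harnack's inequality along these paths shows that $u > 0$ on $D(\gamma(t), ct)$ for each $t > 0$.
Reparametrized by arc length, $\gamma$ is a John path.
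\end{rema}

\section{Maps with uniformly John slices}
\label{s:converse}
We now prove Theorem~\ref{t:characterization}.
The John condition implies quasi-expansion when all ergodic measures on~$J^*$ are of saddle type (Proposition~\ref{p:converse}), and this extra hypothesis is automatic for dissipative maps (Proposition~\ref{p:saddle type}).

Until the proof of the theorem we assume that all the sets~$U_p$ are $c$-John, and we put $\sigma := 6/c$.
Let~$\gamma$ be a John path starting at $\zeta \in U_p$, and put $\delta := \delta_p(\zeta)$.
Then
$$ \delta_p(\gamma(t)) \ge \max \{ ct, \delta - t \} \ge c (t + \delta) / 3. $$
Harnack's inequality gives $|\nabla \log u_p| \le 2 / \delta_p$ on~$U_p$, so for $0 \le s \le t$ we have
\begin{equation}\label{e:Harnack}
\left| \log \frac{u_p(\gamma(t))}{u_p(\gamma(s))} \right| \le \sigma \log \frac{t + \delta}{s + \delta}.
\end{equation}

\begin{lemm}\label{l:lower}
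Let~$g$ be a locally uniform limit on~$D(0, 2)$ of maps~$g_n$, each of which is an affine reparametrization of some~$\psi_{p_n}$.
Put $u := G^+ \circ g$.
Then there is $m > 0$ such that for each $a \in D(0, 1) \cap \partial \{ u > 0 \}$ and $r \in (0, 1/4)$ we have $M_g(a, r) \ge m r^\sigma$.
\end{lemm}
\begin{proof}
The set~$Y$ of those $\xi \in \oD(0, 7/4)$ for which $u > 0$ on $D(\xi, c/4)$ is compact.
So there is $m > 0$ such that $u \ge m$ on~$Y$.

Put $u_n := G^+ \circ g_n$, and choose $\zeta \in D(a, r/2)$ with $u(\zeta) > 0$.
For large~$n$ the function~$u_n$ is positive on a fixed disk around~$\zeta$.
Let~$\gamma_n$ be a John path from~$\zeta$ in $\{ u_n > 0 \}$.
Passing to a subsequence, $\xi_n := \gamma_n(1/2)$ converges to a point $\xi \in \oD(0, 7/4)$.
By~\eqref{e:Harnack} the numbers $u_n(\xi_n)$ are bounded away from zero.
Since~$u_n$ is positive and harmonic on $D(\xi_n, c/2)$, Harnack's inequality gives $\xi \in Y$.
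Finally, $\gamma_n(r/2) \in \oD(a, r)$, and~\eqref{e:Harnack} gives $u_n(\gamma_n(r/2)) \ge r^\sigma u_n(\xi_n)$.
Letting $n \to +\infty$ proves the lemma.
\end{proof}

\begin{lemm}\label{l:good radius}
There are $C > 0$ and $\Lambda \ge 4$ such that for each saddle~$p$ and each $r > 0$ there is $R \in [4r, \Lambda r]$ satisfying $M_p(0, 2R) \le C M_p(0, R)$.
\end{lemm}
\begin{proof}
We drop the index~$p$ and write $M(t) := M_p(0, t)$.

\partn{1}
We first find a constant~$L$ such that for each $t > 0$ there is $\xi \in U$ with
\begin{equation}\label{e:Carleson}
|\xi| \le 2t, \quad \delta(\xi) \ge ct/2, \quad M(t) \le L u(\xi).
\end{equation}
Let~$m$ be the maximum of~$u$ over the points of~$U$ satisfying the first two conditions.
If $\zeta \in U \cap \oD(0, 3t/2)$, then $\delta(\zeta) \le 3t/2$, and following a John path for a length~$t/2$ leads to such a point.
By~\eqref{e:Harnack},
$$ u(\zeta) \le (2t / \delta(\zeta))^\sigma m. $$
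Let~$\theta$ be given by Lemma~\ref{l:decay} for $\eta = 1/2$.
Applying that lemma at a point of~$\partial U$ nearest to~$\zeta$, we find~$\zeta'$ such that
$$ u(\zeta') \ge 2 u(\zeta) \quad \text{and} \quad |\zeta' - \zeta| \le 2 \delta(\zeta) / \theta \le 4 t \theta^{-1} (m / u(\zeta))^{1/\sigma}. $$
Take~$L$ so large that $\sum_{k \ge 0} 4 \theta^{-1} (2^k L)^{-1/\sigma} \le 1/2$.
If $M(t) > Lm$, then we can repeat this step indefinitely, starting where~$M(t)$ is attained, without leaving $\oD(0, 3t/2)$.
This is impossible, because~$u$ is bounded there.

\partn{2}
Rescaling the variable, we assume $r = 1$.
Let~$n$ be such that $\oD(0, 2)$ can be covered by~$n$ sets of diameter at most~$c/2$, and put $\Lambda := 2^{2n + 2}$.
For $k = 1, 3, \ldots, 2n + 1$, let~$\xi_k$ satisfy~\eqref{e:Carleson} with $t = 2^k$, and let~$\xi_k'$ be the point at length~$\Lambda$ on a John path from~$\xi_k$.
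Then $|\xi_k'| \le 2 \Lambda$ and $\delta(\xi_k') \ge c \Lambda$.
By~\eqref{e:Harnack}, the values $u(\xi_k)$ and $u(\xi_k')$ agree up to a factor $(1 + \Lambda / c)^\sigma$.

Among the $n + 1$ points~$\xi_k'$ there are two, with indices $k < l$, at distance at most~$c \Lambda / 2$.
The values of~$u$ at these points agree up to a factor~$3$.
So, with $C := 3L (1 + \Lambda / c)^{2 \sigma}$,
$$ M(2^{k + 2}) \le M(2^l) \le L u(\xi_l) \le C u(\xi_k) \le C M(2^{k + 1}). $$
We take $R = 2^{k + 1}$.
\end{proof}

\begin{prop}\label{p:converse}
If every ergodic measure on~$J^*$ is of saddle type, then~$f$ is quasi-expanding.
\end{prop}
\begin{proof}
Suppose that it is not.
By Lemma~\ref{l:doubling} there are~$p_n$ and~$r_n$ such that $M_{p_n}(0, 2r_n) / M_{p_n}(0, r_n) \to +\infty$.

\partn{1}
Let $R_n \in [4 r_n, \Lambda r_n]$ be given by Lemma~\ref{l:good radius}.
Put $g_n(\zeta) := f^{k_n}(\psi_{p_n}(R_n \zeta))$, where the integer~$k_n$ is chosen so that $1/d < M_{g_n}(0, 2) \le 1$.
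Then
$$ M_{g_n}(0, 1) \ge 1 / (dC) \quad \text{and} \quad M_{g_n}(0, 1/\Lambda) \to 0. $$
A subsequence converges to a map $g : D(0, 2) \to X_1$ to which Lemma~\ref{l:lower} applies.
The point $x := g(0)$ is in~$J^*$.
The function $u := G^+ \circ g$ vanishes on $D(0, 1/\Lambda)$, but not identically on~$D(0, 1)$.

Let~$\Omega$ be the component of $D(0, 1) \setminus \overline{\{ u > 0 \}}$ containing~$0$, so that $g(\overline{\Omega}) \subset K$.
Let~$(B_t)$ be a planar Brownian motion started at~$0$, and let~$T$ be its exit time from~$\Omega$.
The event $\{ |B_T| < 1 \}$ has positive probability~$\pi_0$, because $\{ u > 0 \}$ meets~$D(0, 1)$ in a non-empty open set.

Let~$\theta$ be given by Lemma~\ref{l:decay} for $\eta = 1/d$.
Put $\kappa := d^{1/(2\sigma)}$, and let~$\varepsilon$ be given by Lemma~\ref{l:circle} for this~$\kappa$ and $s = 1/d$.
For $j \ge 0$, let~$\mathcal{E}_j$ be the event that $f^j \circ g(B_{[0, T]})$ has diameter at least~$\varepsilon$.
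We obtain incompatible bounds for the averages of~$\Prob(\mathcal{E}_j)$.

\partn{2}
Suppose that $|B_T| < 1$.
Then $a := B_T$ is a nonzero point of $\partial \{ u > 0 \}$.
For large~$j$, define~$\rho_j$ by $M_g(a, \rho_j) = d^{-j}$.
Lemmas~\ref{l:decay} and~\ref{l:lower} give
$$ \theta \rho_j \le \rho_{j + 1} < \rho_j \quad \text{and} \quad \rho_j = O(\kappa^{-2j}). $$
Summing the numbers $\log (\rho_j / \rho_{j + 1})$, we see that the set of~$j$ with $\rho_{j + 1} \le \rho_j / \kappa$ has lower density at least $\theta_0 := \log \kappa / \log (1/\theta)$.
For each such~$j$,
$$ M_{f^j \circ g}(a, \rho_j) = 1 \quad \text{and} \quad M_{f^j \circ g}(a, \rho_j / \kappa) \ge 1/d. $$
Once $\rho_j < |a|$, Lemma~\ref{l:circle} with $\Gamma = B_{[0, T]}$ shows that~$\mathcal{E}_j$ occurs.
By Fatou's lemma,
\begin{equation}\label{e:density}
\liminf_{n \to +\infty} \frac{1}{n} \sum_{j < n} \Prob(\mathcal{E}_j) \ge \theta_0 \pi_0 > 0.
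\end{equation}

\partn{3}
Fix $\eta \in (0, \varepsilon)$, and suppose that there is an $\eta$-peak~$(Q, \varphi)$ at~$f^j(x)$.
Let~$q$ be the probability that $f^j \circ g(B_t) \in \partial Q$ for some $t \le T$.
Since $\diam Q < \varepsilon$, we have $\Prob(\mathcal{E}_j) \le q$.
The function $\varphi \circ f^j \circ g$ is harmonic, and $f^j \circ g(\overline{\Omega}) \subset K$.
Stopping at the first such time~$t$, or at~$T$ if there is none, we get
$$ 1 - \eta < \varphi(f^j(x)) \le \eta q + (1 + \eta)(1 - q). $$
Hence $\Prob(\mathcal{E}_j) < 2 \eta$ whenever $f^j(x) \in \cP_\eta$.

By Lemma~\ref{l:peak} and the ergodic decomposition, the open set~$\cP_\eta$ has full measure for every invariant measure on~$J^*$.
In particular this holds for every limit of the empirical measures of~$x$.
So the set of~$j$ with $f^j(x) \in \cP_\eta$ has density one.
Together with~\eqref{e:density}, this gives $\theta_0 \pi_0 \le 2 \eta$, which is false for small~$\eta$.
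\end{proof}

It remains to exclude zero exponents.
A point is \emph{generic} for a measure if its forward empirical measures converge to that measure.
\begin{lemm}\label{l:slow}
Let $y \in K$ be generic for an ergodic measure~$\nu$ with $\chi^+ \le 0$.
Then for every $k > 0$ we have $G^+(y') = O(|y' - y|^k)$ as $y' \to y$.
\end{lemm}
\begin{proof}
Given $\varepsilon > 0$, the subadditive ergodic theorem gives $m \ge 1$ such that $\int \log^+ \| Df^m \| \, d\nu < \varepsilon m$.
For small $r > 0$, the continuous function
$$ \ell(x) := \max_{|x' - x| \le r} \log^+ \| Df^m(x') \| $$
also has integral less than~$\varepsilon m$.
So for each large~$n$ there is $i \in \{ 0, \ldots, m - 1 \}$ such that the sum of~$\ell(f^j(y))$ over the $j < n$ with $j \equiv i \pmod m$ is less than~$\varepsilon n$.
There is a constant $c' > 0$ such that $|y' - y| \le c' e^{-\varepsilon n}$ implies $|f^i(y') - f^i(y)| \le r e^{-\varepsilon n}$.
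For such~$y'$, induction gives $|f^j(y') - f^j(y)| \le r$ for all $j \equiv i \pmod m$, up to and including the first one with $j \ge n$.
Hence $G^+(y') = O(d^{-n})$.
This proves the assertion with $k = (\log d) / \varepsilon$.
\end{proof}

\begin{prop}\label{p:saddle type}
If~$f$ is dissipative, then every ergodic measure on~$J^*$ is of saddle type.
\end{prop}
\begin{proof}
Let~$\nu$ be such a measure.
We have $\chi^- < 0$.
If $\chi^+ < 0$, then by Pesin theory~$\nu$ is carried by an attracting cycle, which cannot lie in~$J^*$.
So we assume $\chi^+ = 0$ and $\chi^- = \log |b|$, and we show that almost every point is interior to~$K^+$.
This will contradict $J^* \subset J^+$.

Fix a saddle~$p$.
Fix also $L > 1$ such that, for each $m \ge 1$, the first and second derivatives of~$f^m$ are bounded by~$L^m$ on the $L^{-m}$-neighborhood of~$K$.
Let~$E_x$ be the Oseledets direction of exponent zero at~$x$.

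\partn{1}
Almost every~$x$ is generic and has a strong stable manifold.
This is a complex curve through~$x$, tangent to the contracting direction, each compact subset~$Y$ of which satisfies
$$ \limsup_{n \to +\infty} \frac{1}{n} \log \diam f^n(Y) \le \log |b|. $$
The function~$G^-$ vanishes at~$x$.
It does not vanish identically near~$x$ on this curve, since otherwise Cauchy's estimate would bound the derivatives of~$f^{-n}$ in the contracting direction.
So it is not harmonic there.
By part~3 of Fact~\ref{f:basic}, the curve meets~$W^u(p)$ transversally at a point $y = \psi_p(a)$.
This point is in~$K$ and is generic for~$\nu$.

By Lemma~\ref{l:slow}, we have $M_p(a, r) = O(r^k)$ for every~$k$.
Lemma~\ref{l:lower}, applied to a constant sequence, shows that $a \notin \partial U_p$.
Hence~$u_p$ vanishes near~$a$, and the maps $g_n := f^n \circ \psi_p$ send a fixed disk around~$a$ into~$K$.
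In particular, the vectors $v_n := g_n'(a)$, $n \ge 0$, are bounded.

\partn{2}
Let $e_0 \in E_x$ be a unit vector and put $e_n := Df^n(x) e_0$.
We claim that $\log |v_n| - \log |e_n|$ is bounded.

By Cauchy's estimate, the iterates of a vector tangent to the strong stable manifold at~$y$ have norm at most $|b|^n e^{o(n)}$.
Since~$v_0$ is transverse to that vector and $\det Df^n = b^n$, we get $|v_n| \ge e^{-o(n)}$.
So $\log |v_n|$ and $\log |e_n|$ are both~$o(n)$.

Fix a small $t > 0$.
For large~$n$ put $m := \lfloor tn \rfloor$.
The derivatives of~$f^m$ at $f^{n - m}(x)$ and at $f^{n - m}(y)$ differ by at most~$|b|^{n/2}$.
Therefore
$$ |\det(v_n, e_n)| \le |b|^m |v_{n - m}| |e_{n - m}| + |b|^{n/2} |v_n| |e_{n - m}|. $$
Thus the angle between the complex lines of~$v_n$ and~$e_n$ decays exponentially, as does $|f^n(x) - f^n(y)|$.
It follows that the differences between $\log (|v_{n + 1}| / |v_n|)$ and $\log (|e_{n + 1}| / |e_n|)$ are summable.
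This proves the claim.

\partn{3}
By parts~1 and~2, the function
$$ h(x) := \sup_{n \ge 0} \log \| Df^n|_{E_x} \| \ge 0 $$
is finite almost everywhere.
Put $\phi(x) := \log \| Df|_{E_x} \|$, a bounded function with integral zero.
Then $h = \max \{ 0, \phi + h \circ f \}$, so
$$ 0 \le h - h \circ f - \phi \le |\phi|. $$
The bounded coboundary $h - h \circ f$ has integral zero, by Birkhoff's theorem and recurrence.
Hence $\phi = h - h \circ f$ almost everywhere, and $\log |e_n| = h(x) - h(f^n(x))$.
By Birkhoff's theorem again, for almost every~$x$ the norms~$|e_n|$, and thus the norms~$|v_n|$, are bounded away from zero along a set of times having positive density.

Fix such a point~$x$ and enumerate these times as~$(n_k)$.
Then $m_k := n_{k + 1} - n_k$ is~$o(n_k)$.
By Cauchy's estimates there are $r > 0$ and $A > 1$ such that, for all~$k$,
$$ A^{-1} \le |g_{n_k}'| \le A \quad \text{and} \quad |g_{n_k}''| \le A \quad \text{on } D(a, r). $$
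Keeping only the terms of~$(n_k)$ whose index is a multiple of a large integer, we may also assume $A^2 |b|^{m_k} \le |b|^{m_k / 2} / 2$.

\partn{4}
Choose~$k_0$ so large that $|f^{n_{k_0}}(x) - f^{n_{k_0}}(y)| < |b|^{n_{k_0} / 2}$, that
$$ 2 A^3 L^{2 m_k} |b|^{n_k / 2} \le |b|^{m_k / 2} / 2 \quad \text{for all } k \ge k_0, $$
and that $\sum_{k \ge k_0} A L^{m_k} |b|^{n_k / 2} < r$.
For~$x'$ close to~$x$, we construct inductively points $\zeta_k \in D(a, r)$, $k \ge k_0$, such that
$$ \omega_k := f^{n_k}(x') - g_{n_k}(\zeta_k) \quad \text{satisfies} \quad |\omega_k| \le |b|^{n_k / 2}. $$
We start with $\zeta_{k_0} := a$.
Given~$\zeta_k$, write
$$ Df^{m_k}(g_{n_k}(\zeta_k)) \, \omega_k = t_k \, g_{n_{k + 1}}'(\zeta_k) + \omega', $$
where $t_k \in \C$ and~$\omega'$ is orthogonal to $g_{n_{k + 1}}'(\zeta_k)$.
Then $|t_k| \le A L^{m_k} |\omega_k|$.
Taking the determinant with $g_{n_{k + 1}}'(\zeta_k)$ gives $|\omega'| \le A^2 |b|^{m_k} |\omega_k|$.
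Put $\zeta_{k + 1} := \zeta_k + t_k$, which is in~$D(a, r)$ by the choice of~$k_0$.
Taylor's formula for~$f^{m_k}$ and for~$g_{n_{k + 1}}$ gives
$$ |\omega_{k + 1}| \le A^2 |b|^{m_k} |\omega_k| + 2 A^3 L^{2 m_k} |\omega_k|^2 \le |b|^{m_k / 2} |\omega_k|, $$
which completes the induction.
The sequence $(f^{n_k}(x'))$ is therefore bounded, so $G^+(x') = 0$.
Thus~$x$ is interior to~$K^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:characterization}]
In both assertions the John condition follows from Theorem~\ref{t:John}, applied also to~$f^{-1}$ in the second.
If~$f$ is dissipative and its unstable slices are uniformly John, then~$f$ is quasi-expanding by Propositions~\ref{p:saddle type} and~\ref{p:converse}.

Suppose now that $|b| \neq 1$ and that both families of slices are uniformly John.
Replacing~$f$ by its inverse if necessary, we assume that~$f$ is dissipative.
By Proposition~\ref{p:saddle type}, every ergodic measure on~$J^*$ is of saddle type.
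Proposition~\ref{p:converse} makes no assumption on the Jacobian, so it applies to both~$f$ and~$f^{-1}$.
\end{proof}

\section{Landing of external rays}
We keep the notation of~\S\ref{ss:rays} and the constants of~\S\ref{s:direct}.

\begin{proof}[Proof of Theorem~\ref{t:rays}]
\

\partn{1}
Let $\gamma : (0, +\infty) \to U_p$ be the preimage by~$\psi_p$ of a ray, parametrized so that $u_p(\gamma(t)) = t$.
Koebe's theorem, applied to the conformal map from the half-plane onto the component of~$U_p$ containing~$\gamma$, gives
$$ |\gamma'(t)| \le 2 \delta_p(\gamma(t)) / t. $$
So on~$[t, 2t]$ the function $\delta_p \circ \gamma$ varies by a factor at most~$4$, and~$\gamma$ has length at most $6 \delta_p(\gamma(t))$.
Apply Lemma~\ref{l:chain} to the points $\gamma(2^{i - l} t)$, $0 \le i \le l$, and let $l \to +\infty$.
We obtain a constant $C_3 \ge 1$, independent of~$p$, $\gamma$ and~$t$, such that
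$$ \operatorname{length} \gamma((0, t]) \le C_3 \delta_p(\gamma(t)). $$
Thus the rays, followed outward, are John paths with a uniform constant.
Moreover, $\gamma(t)$ converges to a point of~$\partial U_p$ as $t \to 0$.

\partn{2}
Let $t \le 1$ and put $\delta := \delta_p(\gamma(t))$.
By~\eqref{e:growth}, the map~$\psi_p$ sends the disk $D(\gamma(t), 2 C_3 \delta t^{-1/\beta})$ into a fixed compact set.
By Cauchy's estimate, $|\psi_p'| = O(t^{1/\beta} / \delta)$ on $\gamma((0, t])$.
In view of~\eqref{e:boundary}, there is $C > 0$ such that for all $y \in \cW \setminus K^+$ and $t \in (0, 1]$,
$$ \operatorname{length} R_y((0, t]) \le C t^{1/\beta} \quad \text{and} \quad \dist(R_y(t), J^*) \le C t^{1/\beta}. $$
Since~$\cW$ is dense in~$J^-$ and~$R_y$ depends continuously on~$y$, both inequalities hold for every $y \in J^- \setminus K^+$.

Hence, as $t \to 0$, the maps $y \mapsto R_y(t)$ converge uniformly to a continuous map with values in~$J^*$.
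It commutes with~$f$, because~$f$ sends rays to rays.
Its image is compact, since every ray meets the compact set $J^- \cap \{ G^+ = 1 \}$.
Finally, each saddle~$p$ is a limit of points $y \in W^u(p) \setminus K^+$.
For these points $G^+(y) \to 0$, so the landing points of their rays also converge to~$p$.
The image therefore contains every saddle, and is equal to~$J^*$.
\end{proof}

\begin{thebibliography}{BS91b}

\bibitem[BLS93]{BLS93}
E.~Bedford, M.~Lyubich and J.~Smillie.
Polynomial diffeomorphisms of~$\C^2$. IV: The measure of maximal entropy and laminar currents.
\emph{Invent. Math.} 112 (1993), 77--125.

\bibitem[BS91a]{BS91a}
E.~Bedford and J.~Smillie.
Polynomial diffeomorphisms of~$\C^2$: currents, equilibrium measure and hyperbolicity.
\emph{Invent. Math.} 103 (1991), 69--99.

\bibitem[BS91b]{BS91b}
E.~Bedford and J.~Smillie.
Polynomial diffeomorphisms of~$\C^2$. II: Stable manifolds and recurrence.
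\emph{J. Amer. Math. Soc.} 4 (1991), 657--679.

\bibitem[BS98]{BS98}
E.~Bedford and J.~Smillie.
Polynomial diffeomorphisms of~$\C^2$. VI: Connectivity of~$J$.
\emph{Ann. of Math.} 148 (1998), 695--735.

\bibitem[BS99]{BS99}
E.~Bedford and J.~Smillie.
Polynomial diffeomorphisms of~$\C^2$. VII: Hyperbolicity and external rays.
\emph{Ann. Sci. \'Ecole Norm. Sup.} 32 (1999), 455--497.

\bibitem[BS02]{BS02}
E.~Bedford and J.~Smillie.
Polynomial diffeomorphisms of~$\C^2$. VIII: Quasi-expansion.
\emph{Amer. J. Math.} 124 (2002), 221--271.

\bibitem[CJY94]{CJY94}
L.~Carleson, P.~W. Jones and J.-C. Yoccoz.
Julia and John.
\emph{Bol. Soc. Brasil. Mat.} 25 (1994), 1--30.

\bibitem[Duj18]{Duj18}
R.~Dujardin.
Saddle hyperbolicity implies hyperbolicity for polynomial automorphisms of~$\C^2$.
arXiv:1806.10917.

\bibitem[Duj20]{Duj20}
R.~Dujardin.
A closing lemma for polynomial automorphisms of~$\C^2$.
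\emph{Ergodic Theory Dynam. Systems} 40 (2020); arXiv:1709.01378.

\bibitem[DL15]{DL15}
R.~Dujardin and M.~Lyubich.
Stability and bifurcations for dissipative polynomial automorphisms of~$\C^2$.
\emph{Invent. Math.} 200 (2015), 439--511.

\bibitem[DL23]{DL23}
R.~Dujardin and M.~Lyubich.
Structure of hyperbolic polynomial automorphisms of~$\C^2$ with disconnected Julia sets.
arXiv:2309.14135.

\bibitem[FM89]{FM89}
S.~Friedland and J.~Milnor.
Dynamical properties of plane polynomial automorphisms.
\emph{Ergodic Theory Dynam. Systems} 9 (1989), 67--99.

\bibitem[Gam69]{Gam69}
T.~W. Gamelin.
\emph{Uniform algebras}.
Prentice-Hall, 1969.

\bibitem[GP17]{GP17}
L.~Guerini and H.~Peters.
Julia sets of complex H\'enon maps.
arXiv:1706.00220.

\bibitem[KM95]{KM95}
A.~Katok and L.~Mendoza.
Dynamical systems with nonuniformly hyperbolic behavior.
Supplement to A.~Katok and B.~Hasselblatt, \emph{Introduction to the modern theory of dynamical systems}, Cambridge University Press, 1995.

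\bibitem[Riv10]{Riv10}
J.~Rivera-Letelier.
The maximal entropy measure detects non-uniform hyperbolicity.
\emph{Math. Res. Lett.} 17 (2010), 851--866.

\bibitem[XH24]{XH24}
J.~X\'enelkis de H\'enon (collective).
H\'enon maps: a list of open problems.
\emph{Arnold Math. J.} (2024); arXiv:2312.03907.

\end{thebibliography}
\end{document}
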